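\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\renewcommand{\thecorollary}{\thetheorem\alph{corollary}}
\newcommand{\oN}{\mathbb{N}}
\newcommand{\oQ}{\mathbb{Q}}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\begin{center}
{\LARGE\bf Weak and strong regularity and compactness in Banach spaces

}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\noindent
{\small{\bf Abstract.}
Let $G$ be a group of linear isometries of a Banach space $X$, and let $R\subseteq X$ be bounded and $G$-stable. For Hilbert spaces, Schrijver proved that very weak regularity of $(R,G)$, very strong regularity of $(R,G)$, and compactness of the orbit space $(B(X^*),d_R)/G$ are equivalent. Here $d_R$ is the metric of uniform convergence on $R$. We prove this equivalence whenever $R$ is an Asplund set. So it holds for every $R$ if $X$ is reflexive or has a separable dual.

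The Asplund condition is the exact one: a very weakly regular pair satisfies it if and only if each of its very weakly regular subpairs has a compact orbit space. For countable $G$ we obtain a criterion valid in all Banach spaces: the orbit space is compact if and only if $(R,G)$ is very weakly regular and $R$ is relatively weakly compact.

The applications include a compactness theorem for arbitrary weakly compact sets, one for $L^p$ kernels at the critical exponent, and a description of convergence in the orbit space.

}

\section{Equivalence of regularity and compactness for Asplund sets}

Following work of Lov\'asz and Szegedy \cite{LS} on Szemer\'edi's regularity lemma (cf.\ also \cite{RS}), Schrijver \cite{Sch} showed that in a Hilbert space several forms of regularity are equivalent to the compactness of an orbit space. Regts \cite{Reg} gave a sufficient condition for compactness in Banach spaces, for sets that can be approximated by images of Hilbert balls. These proofs rest on an energy increment in a Hilbert space. We use instead a point where a limit of support functions of orbits is almost differentiable. This is related to the treatment of graphons by weak$^*$ limits of orbits in \cite{DGHRR}.

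Let $X$ be a real Banach space, and let $R$ be a nonempty bounded subset of $X$ whose span is dense. Let $G$ be a group of linear isometries of $X$ with $\pi(R)=R$ for all $\pi\in G$. It acts on $X^*$ by $\pi\phi:=\phi\circ\pi^{-1}$. Write $B(Y)$ for the closed unit ball of a normed space $Y$, and $B:=B(X^*)$. Let $C$ be the closed convex hull of $R\cup-R$, and for $k\geq1$ let $R_k:=\{\pm r_1\pm\cdots\pm r_k\mid r_1,\ldots,r_k\in R\}$. For $S\subseteq R$ and $\phi,\psi\in X^*$, put
\begin{equation}
\|\phi\|_S:=\sup_{r\in S}|\phi(r)|,\qquad d_S(\phi,\psi):=\|\phi-\psi\|_S.
\end{equation}

The set $R$ is an {\em Asplund set} if $(B,d_S)$ is separable for each countable $S\subseteq R$ (cf.\ \cite{Bou}). This is so in each of the following cases.
\begin{itemize}
\item $X$ is an Asplund space, that is, its separable subspaces have separable duals. This includes all reflexive spaces and $c_0$.
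\item $R$ is relatively weakly compact. Indeed, the weak closure $K$ of $S$ is then compact and metrizable, and $(B,d_S)$ maps isometrically into the separable space of continuous functions on $K$.
\end{itemize}

\begin{theorem}\label{main}
If $R$ is an Asplund set, the following are equivalent:\\
{\rm(i)} $(R,G)$ is \term{very weakly regular}: for each $k$ there is a finite $Z\subseteq X$ such that each $x\in R_k$ satisfies $\|x-\pi z\|\leq1$ for some $z\in Z$ and $\pi\in G$;\\
{\rm(ii)} $(R,G)$ is \term{weakly regular}: for each $\eps>0$ there is a finite $Z\subseteq B$ such that each $\phi\in B$ satisfies $\|\phi-\pi\zeta\|_R<\eps$ for some $\zeta\in Z$ and $\pi\in G$;\\
{\rm(iii)} $(R,G)$ is \term{very strongly regular}: for each $\eps>0$, each norm-dense $D\subseteq B$ and each $f:D\to\{1,2,\ldots\}$ there is a finite $Z\subseteq D$ such that each $\phi\in B$ can be written as
\begin{equation}
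\phi=\pi\zeta+\alpha+\beta\quad\text{with }\zeta\in Z,\ \pi\in G,\ \|\alpha\|<\eps,\ \|\beta\|_R<1/f(\zeta);
\end{equation}
{\rm(iv)} the orbit space $(B,d_R)/G$ is compact;\\
{\rm(v)} the orbit space $(C,\|.\|)/G$ is compact.\\
Moreover, these conditions imply that $C$ is weakly compact.
\end{theorem}

For trivial $G$, the equivalence of (iv) and (v) is Schauder's theorem on adjoints of compact operators. For Hilbert spaces, Theorem \ref{main} contains the theorem of \cite{Sch}, as we check at the end of this section.

We need three lemmas, each based on a classical argument. The first is the Baire category argument for differentiability in Asplund spaces (cf.\ \cite{Bou}).

\begin{lemma}\label{smooth}
Let $R$ be an Asplund set, let $h:X\to\oR$ be convex and $1$-Lipschitz, and let $\eps>0$. Then there are an $x$ in the rational span of $R$ and a rational $t>0$ with
\begin{equation}\label{sm}
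h(x+tr)+h(x-tr)\leq 2h(x)+\eps t
\end{equation}
for all $r\in R$.
\end{lemma}

\begin{proof}
Suppose not. By adding witnesses in countably many rounds, we find a nonempty countable $S\subseteq R$ such that for each $x$ in the rational span of $S$ and each rational $t>0$, some $r\in S$ violates \eqref{sm}. Let $Y$ be the closed span of $S$. For each $y\in Y$ choose a subgradient $\phi_y\in B$ of $h$ at $y$, so that $h(y)-h(x)\leq\phi_y(y-x)$ for all $x$.

As $(B,d_S)$ is separable, $Y$ is a countable union of sets $A$ with $d_S(\phi_y,\phi_z)\leq\eps$ for all $y,z\in A$. By Baire's theorem, the closure of one such $A$ contains a nonempty open subset of $Y$. As $S$ is bounded, there are an $x$ in the rational span of $S$ and a rational $t>0$ such that $x\pm tS$ lies in the closure of $A$. Let $r\in S$, and take $y_n,z_n\in A$ with $y_n\to x+tr$ and $z_n\to x-tr$. Then
\begin{equation}
h(y_n)+h(z_n)-2h(x)\leq\phi_{y_n}(y_n-x)+\phi_{z_n}(z_n-x)=t(\phi_{y_n}-\phi_{z_n})(r)+o(1).
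\end{equation}
The last expression is at most $\eps t+o(1)$. So \eqref{sm} holds for all $r\in S$, a contradiction.
\end{proof}

The second is a version of \v Smulyan's differentiability test for a sequence of sets.

\begin{lemma}\label{slice}
Let $R$ be an Asplund set. Let $\Phi_1,\Phi_2,\ldots$ be nonempty subsets of $B$ whose support functions $h_n(x):=\sup_{\phi\in\Phi_n}\phi(x)$ converge uniformly on each $R_k$. Then $h_n$ converges pointwise on $X$, to $h$ say. Moreover, for each $\eps>0$ there are $x\in X$, $\eta>0$ and $n_0$ such that for all $n,m\geq n_0$, $\phi\in\Phi_n$ and $\psi\in\Phi_m$:
\begin{equation}\label{sl}
\phi(x)+\psi(x)\geq2h(x)-\eta\quad\Longrightarrow\quad d_R(\phi,\psi)\leq\eps.
\end{equation}
\end{lemma}

\begin{proof}
The $h_n$ are convex, positively homogeneous and $1$-Lipschitz. They converge on the rational span of $R$, hence on $X$, and $h$ is convex and $1$-Lipschitz. Take $x$ and $t$ from Lemma \ref{smooth}, applied with $\eps/4$, and put $\eta:=\eps t/4$. The sets $x\pm tR$ lie in $\frac1jR_k$ for some $j$ and $k$. So there is an $n_0$ with $h_n\leq h+\eta$ on $x\pm tR$ for all $n\geq n_0$. If $\phi$ and $\psi$ satisfy the premise of \eqref{sl}, then for each $r\in R$,
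\begin{align}
t(\phi-\psi)(r)&=\phi(x+tr)+\psi(x-tr)-\phi(x)-\psi(x)\\
&\leq h(x+tr)+h(x-tr)-2h(x)+3\eta\leq4\eta=\eps t.\nonumber
\end{align}
The same holds with $\phi$ and $\psi$ exchanged.
\end{proof}

The third is due to James \cite{J64}. For $\theta>0$, a {\em $\theta$-ladder} in $C$ is a finite or infinite sequence of pairs $(x_i,\phi_i)\in C\times B$ with $\phi_i(x_j)\geq\theta$ if $i\leq j$, and $\phi_i(x_j)=0$ if $i>j$.

\begin{lemma}\label{ladder}
If $C$ is not weakly compact, then it has an infinite $\theta$-ladder for some $\theta>0$.
\end{lemma}

\begin{proof}
The weak$^*$ closure of $C$ in $X^{**}$ contains some $F\notin X$. Let $0<\theta<\operatorname{dist}(F,X)$. Suppose the first $i-1$ pairs have been chosen, with $F(\phi_l)>\theta$ for $l<i$. As $F$ has distance more than $\theta$ to the span of $x_1,\ldots,x_{i-1}$, some $\phi_i\in B$ vanishes on this span and has $F(\phi_i)>\theta$. Now choose $x_i\in C$ with $\phi_l(x_i)>\theta$ for all $l\leq i$.
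\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define pseudometrics on $X$ and on $B$ by
\begin{equation}
\delta(x,y):=\inf_{\pi\in G}\|x-\pi y\|,\qquad\delta_R(\phi,\psi):=\inf_{\pi\in G}d_R(\phi,\pi\psi).
\end{equation}
Condition (ii) says that $(B,\delta_R)$ is totally bounded. Since $jR_k\subseteq R_{jk}$ for all $j\geq1$, condition (i) says that each $(R_k,\delta)$ is totally bounded. The $\delta_R$-open sets are the $G$-stable $d_R$-open sets. So (iv) says that $(B,\delta_R)$ is compact, and likewise (v) says that $(C,\delta)$ is compact.

Both $(B,\delta_R)$ and $(C,\delta)$ are complete (cf.\ \cite{RS}). Indeed, a $\delta_R$-Cauchy sequence has a subsequence with consecutive distances less than $2^{-n}$. Moving its terms one by one within their orbits, we make it $d_R$-Cauchy. It then converges in $d_R$ to any of its weak$^*$ cluster points. For $C$ we use the completeness of $X$ instead.

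This gives (ii)$\Leftrightarrow$(iv). As $R_k\subseteq kC$, we have (v)$\Rightarrow$(i). Taking $D=B$, $\eps$ small and $f$ a large constant gives (iii)$\Rightarrow$(ii). There remain (iv)$\Rightarrow$(iii), (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(v).

\medskip\noindent
(iv)$\Rightarrow$(iii): We argue as in \cite{LS} and \cite{Reg}. For each $\psi\in B$ choose $\zeta_\psi\in D$ with $\|\psi-\zeta_\psi\|<\eps$. Finitely many of the open sets $\{\phi\in B\mid\delta_R(\phi,\psi)<1/f(\zeta_\psi)\}$ cover $B$. Let $Z$ consist of the corresponding $\zeta_\psi$. If $d_R(\phi,\pi\psi)<1/f(\zeta_\psi)$, take $\alpha:=\pi(\psi-\zeta_\psi)$ and $\beta:=\phi-\pi\psi$.

\medskip\noindent
(i)$\Rightarrow$(ii): For $\phi\in B$, let $h_\phi$ be the support function of its orbit:
\begin{equation}\label{overlay}
h_\phi(x):=\sup_{\pi\in G}(\pi\phi)(x).
\end{equation}
We claim that for any $\phi_1,\phi_2,\ldots\in B$:
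\begin{equation}\label{cauchy}
\text{if $h_{\phi_n}$ converges uniformly on each $R_k$, then $\phi_1,\phi_2,\ldots$ is $\delta_R$-Cauchy.}
\end{equation}
Choose $\eps>0$, and apply Lemma \ref{slice} with $\Phi_n:=G\phi_n$. As $h_{\phi_n}(x)\to h(x)$, for each large $n$ there is a $\pi_n\in G$ with $(\pi_n\phi_n)(x)\geq h(x)-\eta/2$. By \eqref{sl}, $d_R(\pi_n\phi_n,\pi_m\phi_m)\leq\eps$ for all large $n,m$. This proves \eqref{cauchy}.

Each $h_\phi$ is $G$-invariant, hence $1$-Lipschitz with respect to $\delta$, and $h_\phi(0)=0$. By (i), each $(R_k,\delta)$ is totally bounded. So, by the Arzel\`a--Ascoli theorem and a diagonal argument, every sequence in $B$ has a subsequence to which \eqref{cauchy} applies. Hence $(B,\delta_R)$ is totally bounded.

\medskip\noindent
(ii)$\Rightarrow$(v): We first show:
\begin{equation}\label{bounded}
\text{for each $\theta>0$, the $\theta$-ladders in $C$ have bounded length.}
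\end{equation}
Define $\Phi_0:=B$ and
\begin{equation}
\Phi_{n+1}:=\{\tfrac12(\phi+\psi)\mid\phi,\psi\in\Phi_n,\ d_R(\phi,\psi)\geq\theta\}.
\end{equation}
These sets are $G$-stable, and by induction they decrease. In a $\theta$-ladder, the average of any $2^n$ consecutive $\phi_i$ belongs to $\Phi_n$. This follows by induction on $n$: if $j$ is the last index of the first half, then the averages over the two halves differ by at least $\theta$ at $x_j\in C$, and so they have $d_R$-distance at least $\theta$. Thus it suffices to show that some $\Phi_n$ is empty.

Suppose none is, and let $h_n$ be the support function of $\Phi_n$. Given $\rho>0$, use (ii) to partition $B$ into finitely many classes of $\delta_R$-diameter less than $\rho$. From some $n$ on, all $\Phi_n$ meet the same classes. For such $n$ and for $m\geq n$, each element of $\Phi_n$ is within $d_R$-distance $\rho$ of $\Phi_m$, because $\Phi_m$ is $G$-stable. So $0\leq h_n-h_m\leq k\rho$ on $R_k$.

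Therefore Lemma \ref{slice} applies, and we take $\eps:=\theta/2$. Since $h_{n_0+1}(x)\geq h(x)$, there are $\phi,\psi\in\Phi_{n_0}$ with $d_R(\phi,\psi)\geq\theta$ and $\frac12(\phi+\psi)(x)\geq h(x)-\eta/2$. This contradicts \eqref{sl}, and proves \eqref{bounded}. By Lemma \ref{ladder}, $C$ is weakly compact.

Now we exchange the roles of $R$ and $B$. The operator $\ell^1(R)\to X$ sending the $r$th unit vector to $r$ maps the unit ball into $C$, so it is weakly compact. By Gantmacher's theorem, so is its adjoint $\phi\mapsto\phi|_R$. Hence $\widetilde R:=\{\phi|_R\mid\phi\in B\}$ is relatively weakly compact in $\ell^\infty(R)$, and so it is an Asplund set in its closed span $\widetilde X$.

The group $G$ acts on $\widetilde X$ by permuting coordinates. As $\widetilde R_k=k\widetilde R$, condition (ii) for $(R,G)$ implies condition (i) for $(\widetilde R,G)$. By the implication (i)$\Rightarrow$(ii), the space $(B(\widetilde X^*),\delta_{\widetilde R})$ is totally bounded. Each $x\in C$ defines an $\tilde x\in B(\widetilde X^*)$ by $\tilde x(\phi|_R):=\phi(x)$. The map $x\mapsto\tilde x$ commutes with $G$, and $d_{\widetilde R}(\tilde x,\tilde y)=\|x-y\|$. So $(C,\delta)$ is totally bounded, hence compact.
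\end{proof}

To recover the theorem of \cite{Sch}, let $X=X^*$ be a Hilbert space. Very weak regularity is defined in \cite{Sch} with $d_R$ in place of the norm. By scaling, it says that each $(R_k,\delta_R)$ is totally bounded. This is equivalent to (i), since $\|x-y\|^2\leq2k\,d_R(x,y)$ for $x,y\in R_k$.

For very strong regularity, let $0<\eps\leq1$ and let $D$ be the unit ball of the span of $R$. By (iii) we can arrange that $\|\alpha\|^\eps\leq\eps/2$ and $\|\beta\|_R^\eps\leq\eps/(2f(\zeta))$. Let $t\in[\eps,2]$, let $r_1,\ldots,r_{f(\zeta)}\in R$ be orthogonal, and let $\rho$ be the $\ell^{2/(2-t)}$-norm of $(\|r_i\|^t)_i$. The inequalities of H\"older and Bessel then give the bound required in \cite{Sch}:
\begin{equation}
\sum_{i=1}^{f(\zeta)}|\langle r_i,\alpha+\beta\rangle|^t\leq2\rho\|\alpha\|^t+2f(\zeta)\|\beta\|_R^t\leq\eps(1+\rho).
\end{equation}

\section{Necessity of the Asplund condition}

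Some hypothesis is needed in Theorem \ref{main}. Let $R$ be the set of unit vectors of $\ell^1$, and let $G$ be the group of permutations of the coordinates. Then each $R_k$ has finitely many orbits, but indicator functions of finite sets of different sizes have $\delta_R$-distance $1$.

We show that the Asplund condition is the right hypothesis. A {\em subpair} of $(R,G)$ consists of a subgroup $G'$ of $G$ and a nonempty $G'$-stable subset $R'$ of $R$, considered in the closed span of $R'$. We will use the following observation:
\begin{equation}\label{sep}
\text{if $G$ is countable and $(R,G)$ is weakly regular, then $(B,d_R)$ is separable.}
\end{equation}
Indeed, the orbits of the finite sets in (ii), for $\eps=1,\frac12,\frac13,\ldots$, form a countable dense set.

\begin{theorem}\label{nec}
Let $(R,G)$ be very weakly regular, in any Banach space $X$. Then the following are equivalent:\\
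{\rm(a)} $R$ is an Asplund set;\\
{\rm(b)} $R$ is relatively weakly compact;\\
{\rm(c)} each very weakly regular subpair of $(R,G)$ is weakly regular.\\
If $X$ is separable, it suffices in {\rm(c)} to consider the subpairs $(R,G')$ with $G'$ countable.
\end{theorem}

\begin{proof}
We noted (b)$\Rightarrow$(a) before Theorem \ref{main}. That theorem gives (a)$\Rightarrow$(b), and also (a)$\Rightarrow$(c), as subsets of Asplund sets are Asplund sets.

To prove (c)$\Rightarrow$(a), let $S\subseteq R$ be countable. For each $k$ choose a finite $Z_k\subseteq R_k$ such that each $x\in R_k$ has a $\pi_{k,x}\in G$ that moves some element of $Z_k$ to within distance $1$ of $x$. Let $R^{(0)}\subseteq R$ be a countable set with $S\subseteq R^{(0)}$ and $Z_k\subseteq(R^{(0)})_k$ for all $k$. Given $R^{(n)}$, let $G^{(n)}$ be the group generated by all $\pi_{k,x}$ with $k\geq1$ and $x\in(R^{(n)})_k$, and put $R^{(n+1)}:=G^{(n)}R^{(n)}$.

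The increasing unions $R':=\bigcup_nR^{(n)}$ and $G':=\bigcup_nG^{(n)}$ are countable, and they form a very weakly regular subpair. By (c) it is weakly regular. So by \eqref{sep}, $(B,d_{R'})$ is separable, and hence so is $(B,d_S)$.

If $X$ is separable, take $S$ dense in $R$. Then $R'_k$ is dense in $R_k$ for each $k$, so $(R,G')$ is very weakly regular too. If it is weakly regular, then $(B,d_R)$ is separable by \eqref{sep}.
\end{proof}

For countable groups we can dispense with subpairs.

\begin{corollary}\label{count}
Let $X$ be any Banach space and let $G$ be countable. Then $(B,d_R)/G$ is compact if and only if $(R,G)$ is very weakly regular and $R$ is relatively weakly compact.
\end{corollary}

\begin{proof}
Compactness implies weak regularity, so by \eqref{sep} it implies that $R$ is an Asplund set. Hence on either side of the equivalence Theorem \ref{main} applies.
\end{proof}

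For uncountable groups, the subpairs in Theorem \ref{nec} are needed. Let $R\subseteq\ell^\infty(\oQ)$ consist of the indicator functions $r_q$ of the sets $(-\infty,q]$, for $q\in\oQ$, and let $G$ be the group of all increasing bijections of $\oQ$. Each $R_k$ has finitely many orbits. The limits at irrational points are uncountably many functionals at mutual $d_R$-distance $1$, so $R$ is not an Asplund set.

Yet this pair is weakly regular. For $\phi\in B$, the function $q\mapsto\phi(r_q)$ has supremum norm and total variation at most $1$. So it is uniformly within $\eps$ of a function that is constant on each of a bounded number of intervals of $\oQ$, with values in a finite set depending only on $\eps$. The partitions of $\oQ$ into a given number of intervals form finitely many orbits.

We can also determine which local properties of a space guarantee the equivalence. A Banach space $X$ is {\em finitely representable} in $E$ if each finite-dimensional subspace of $X$ embeds in $E$ with distortion arbitrarily close to $1$. The space $E$ is {\em superreflexive} if all such $X$ are reflexive.

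\begin{theorem}\label{super}
A Banach space $E$ is superreflexive if and only if each very weakly regular pair, in each space finitely representable in $E$, is weakly regular.
\end{theorem}

\begin{proof}
If $E$ is superreflexive, apply Theorem \ref{main}. Otherwise, as finite representability is transitive, we may assume that $E$ is not reflexive. By Lemma \ref{ladder}, $B(E)$ has an infinite $\theta$-ladder $(x_j,\phi_j)_{j\geq1}$. We form a spreading model in the sense of Brunel and Sucheston \cite{BS}, indexed by $\oQ$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\oN$. For a bounded function of variables $j_{t_1},\ldots,j_{t_n}\in\oN$, indexed by real numbers $t_1<\cdots<t_n$, let $\Lim$ denote the iterated limit $\lim_{j_{t_1}\to\mathcal U}\cdots\lim_{j_{t_n}\to\mathcal U}$. It is unaffected by dummy variables, and it depends only on the values with $j_{t_1}<\cdots<j_{t_n}$. On the vector space with basis $(e_q)_{q\in\oQ}$ define, for irrational $c$,
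\begin{equation}
\Big\|\sum_qa_qe_q\Big\|:=\Lim\Big\|\sum_qa_qx_{j_q}\Big\|,\qquad
\psi_c\Big(\sum_qa_qe_q\Big):=\Lim\phi_{j_c}\Big(\sum_qa_qx_{j_q}\Big).
\end{equation}
Then $\|.\|$ is a seminorm, $\psi_c$ is linear, and $|\psi_c|\leq\|.\|$. Moreover, $\psi_c(e_q)\geq\theta$ if $q>c$, and $\psi_c(e_q)=0$ if $q<c$. Taking $c$ just below the largest $q$ with $a_q\neq0$, we see that $\|.\|$ is a norm. On each finite-dimensional subspace the limit defining it is uniform on bounded sets. So the completion $X$ is finitely representable in $E$.

Let $R:=\{e_q\mid q\in\oQ\}$. Let $G$ be the group of increasing piecewise linear bijections of $\oQ$ with finitely many breakpoints, all rational. It is countable, acts isometrically on $X$, and is transitive on increasing $n$-tuples for each $n$. So each $R_k$ has finitely many orbits. But the $\psi_c$ have mutual $d_R$-distance at least $\theta$. By \eqref{sep}, $(R,G)$ is not weakly regular.
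\end{proof}

James \cite{J78} constructed a nonreflexive space of type $2$. So the implication (i)$\Rightarrow$(ii) fails in some space of type $2$, and in particular it is not enough to assume that $X$ contains no copy of $\ell^1$. We do not have an isomorphic description of the individual spaces in which it holds for all pairs.

Theorem \ref{main} gives no bound on the size of the sets $Z$ in (ii) in terms of those in (i), and no such bound holds for all reflexive spaces. Indeed, in the $n$-dimensional version of the $\ell^1$ example above, the number of orbits in $R_k$ is bounded independently of $n$, while $B$ contains $n+1$ points at mutual $\delta_R$-distance $1$.

\section{Applications}

\noindent
{\bf 1. Weakly compact sets.}
Let $Y$ be a Banach space, let $W\subseteq Y$ be weakly compact, and let $R\subseteq Y^*$ be bounded, both nonempty. Let $G$ be a group of linear isometries of $Y$ under which $W$ and $R$ are stable. Write $d_R$ and $d_W$ for the pseudometrics of uniform convergence on $R$ and on $W$. The compactness theorem of Regts \cite[Theorem 3.2]{Reg} requires an operator from a Hilbert space to $Y$ whose images of balls approximate $W$ uniformly. The following needs no such operator, and has a converse.

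\begin{theorem}
If each $(R_k,d_W)$ is totally bounded modulo $G$, then $(W,d_R)/G$ is compact. The converse holds if $W$ is convex and $W=-W$.
\end{theorem}

\begin{proof}
By Krein's theorem, the natural operator $\ell^1(W)\to Y$ is weakly compact, and hence so is its adjoint. So the restrictions to $W$ of the elements of $R$ form a relatively weakly compact subset of $\ell^\infty(W)$. Let $X$ be its closed span. The hypothesis is condition (i) in $X$. Evaluation maps $W$ into $B(X^*)$, preserving $d_R$ and commuting with $G$. So by Theorem \ref{main}, $(W,\delta_R)$ is totally bounded. It is complete by the argument given for $B$, with weak cluster points.

Conversely, the image of $W$ in $\ell^\infty(R)$ is weakly compact. As $W_k=kW$, compactness of $(W,d_R)/G$ gives condition (i) for this image. Evaluation maps $\frac1kR_k$ into the dual ball of its closed span, preserving $d_W$ and commuting with $G$. Now apply (ii).
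\end{proof}

\medskip\noindent
{\bf 2. $L^p$ kernels at the critical exponent.}
Let $1<p<\infty$, $q:=p/(p-1)$ and $l\geq1$. Let $R^s$ be the set of products $f_1\otimes\cdots\otimes f_l$ with $f_i\in B(L^s([0,1]))$. Regts \cite{Reg} proved that for $s>q$, the space $(B(L^p([0,1]^l)),d_{R^s})$ is compact modulo the measure preserving bijections of $[0,1]$. He also observed that this fails for $s=q$. (For $l=2$, $d_{R^q}$ is the distance in the operator norm from $L^q$ to $L^p$.) Compactness is restored at $s=q$ if we also allow changes of density.

Let $G$ be the group of measurable bijections $\tau$ of $[0,1]$, modulo null sets, such that $\tau$ and $\tau^{-1}$ preserve null sets. Let $J_\tau$ be the density with $\int(f\circ\tau)J_\tau=\int f$ for all integrable $f$. Then $G$ acts isometrically on each $L^s([0,1]^l)$ by
\begin{equation}
f^\tau(u_1,\ldots,u_l):=f(\tau u_1,\ldots,\tau u_l)\prod_{i=1}^lJ_\tau(u_i)^{1/s}.
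\end{equation}
The actions on $L^p$ and $L^q$ are dual to each other.

\begin{theorem}
The space $(B(L^p([0,1]^l)),d_{R^q})/G$ is compact.
\end{theorem}

\begin{proof}
The space $X:=L^q([0,1]^l)$ is reflexive, so it suffices to check (i) for $R^q$. The elements of $(R^q)_k$ are Lipschitz and equivariant functions of $m:=kl$ elements of $B(L^q([0,1]))$. So it suffices to show that the set of $m$-tuples $(f_1,\ldots,f_m)$ from this ball is totally bounded modulo $G$.

Put $w:=(1+\sum_i|f_i|^q)/c$, where $c\in[1,m+1]$ is such that $\int w=1$. Then $\sigma(u):=\int_0^uw$ belongs to $G$, and $J_\sigma=w$. The functions $g_i:=(f_iw^{-1/q})\circ\sigma^{-1}$ satisfy $g_i^\sigma=f_i$ and $|g_i|\leq m+1$. Given $\eps>0$, round their values towards $0$ to multiples of $\eps$. After a measure preserving bijection, all rounded functions are constant on each class of a partition of $[0,1]$ into at most $(1+2(m+1)/\eps)^m$ intervals. Such tuples of bounded step functions form a totally bounded set in $L^q$.
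\end{proof}

The case $p=2$ also follows from \cite{RS} or \cite{Sch}.

\medskip\noindent
{\bf 3. Convergence in the orbit space.}
For graphons, the function $h_\phi$ of \eqref{overlay} is the overlay functional, and its convergence is known to be equivalent to convergence in the cut distance (see \cite[Chapter 12]{Lov}). This holds in the generality of Theorem \ref{main}.

\begin{theorem}
Let $R$ be an Asplund set, let $(R,G)$ be very weakly regular, and let $\phi,\phi_1,\phi_2,\ldots\in B$. Then $\delta_R(\phi_n,\phi)\to0$ if and only if $h_{\phi_n}(x)\to h_\phi(x)$ for each $x\in X$.
\end{theorem}

\begin{proof}
On $R_k$ we have $|h_{\phi_n}-h_\phi|\leq k\,\delta_R(\phi_n,\phi)$. Necessity follows by homogeneity and density. Conversely, pointwise convergence of $1$-Lipschitz functions on the totally bounded space $(R_k,\delta)$ is uniform. So \eqref{cauchy} applies to the sequence $\phi_1,\phi,\phi_2,\phi,\ldots$.
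\end{proof}

\medskip\noindent
{\bf 4. Spaces with many isometries.}
An Asplund space whose isometry group has a dense orbit on the unit sphere is known to be superreflexive (see the survey \cite{BR}). In a related direction, Ibarluc\'{\i}a \cite{Iba} proved that Asplund functions on Roelcke precompact Polish groups are weakly almost periodic; there one assumes compactness modulo $G$ for tuples of every length. Taking $R:=B(X)$ in Theorem \ref{main}, we need compactness only for single vectors, on either side of the duality.

\begin{theorem}
Let $G$ be a group of linear isometries of an Asplund space $X$. Then, in the norm topologies, $B(X)/G$ is compact if and only if $B(X^*)/G$ is compact. In that case $X$ is superreflexive.
\end{theorem}

\begin{proof}
The first statement is the equivalence of (v) and (iv). Suppose that a nonreflexive space $E$ is finitely representable in $X$. By Lemma \ref{ladder}, $B(E)$ has an infinite $\theta$-ladder. Embed the span of its first $n$ vectors in $X$ with distortion at most $2$, and extend the functionals by the Hahn--Banach theorem. This gives a $\frac\theta2$-ladder of length $n$ in $B(X)$ for each $n$, contradicting \eqref{bounded}.
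\end{proof}

\end{document}
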